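\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title[Miyaoka--Yau equality and anticanonical rings]{Miyaoka--Yau equality and anticanonical rings of log Fano pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
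\newtheorem{exem}[theo]{Example}
\theoremstyle{plain}
\newtheorem*{theox}{Main Theorem}

\begin{document}

\begin{abstract}
Dailly proved that a log Fano pair with standard coefficients is a finite quotient of projective space exactly when its canonical extension is semistable and the Miyaoka--Yau equality holds. We give a short proof, which identifies the anticanonical ring of the pair with a ring of invariant polynomials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Among compact Riemann surfaces, the projective line is singled out by the sign of its curvature. In dimension $n \geq 2$, ampleness of the tangent bundle still singles out $\PP^n$ \cite{Mor79}. Positivity of the Ricci curvature does not, and one has to add a condition on Chern classes: a K\"ahler--Einstein Fano manifold $X$ satisfies the Miyaoka--Yau inequality
$$
\left( 2(n+1) c_2(X) - n c_1(X)^2 \right) \cdot c_1(X)^{n-2} \geq 0,
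$$
with equality only for $\PP^n$.

In the singular setting, the models are the pairs $(\PP^n/G, \Delta_G)$. Here $G$ is a finite subgroup of $\PGL(n+1,\C)$ and $\Delta_G = \sum_D (1 - 1/e_D) D$, where $e_D$ is the ramification index of the quotient map over the prime divisor $D$. Greb, Kebekus and Peternell \cite{GKP22} characterized those with $\Delta_G = 0$. In place of a metric, they assume that the canonical extension of $\cT_X$ by $\cO_X$ is semistable, which holds in the K\"ahler--Einstein case \cite{Tia92, DGP24}. Pairs with ample or numerically trivial log canonical class were treated in \cite{CGG24}, and log Fano pairs by Dailly \cite{Dai25}, who also proved the semistability for K\"ahler--Einstein pairs \cite{Dai26}. Our purpose is to give a simpler proof of the theorem of \cite{Dai25}.

\begin{theox}[Dailly]
A log Fano pair $(X,\Delta)$ of dimension $n$ is isomorphic to $(\PP^n/G, \Delta_G)$ for some finite group $G \subseteq \PGL(n+1,\C)$ if and only if:\\
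$(i)$ its canonical extension is semistable with respect to $-(K_X+\Delta)$, and\\
$(ii)$ its orbifold Chern classes satisfy
$$
\left( 2(n+1) c_2(X,\Delta) - n c_1(X,\Delta)^2 \right) \cdot c_1(X,\Delta)^{n-2} = 0.
$$
\end{theox}

\emph{Remarks on the theorem:}

A log Fano pair is here a complex projective klt pair with $-(K_X+\Delta)$ ample and $\Delta = \sum (1-1/m_i)\Delta_i$ for some integers $m_i \geq 2$. Both conditions have the same meaning as in \cite{Dai25}. Thus $(i)$ asks that, for \emph{some} strictly $\Delta$-adapted morphism $f$, the sheaf $\cE_{X,\Delta,f}$ be slope semistable with respect to $-f^*(K_X+\Delta)$. The definitions are recalled in Section~\ref{sec:klt}. Condition $(ii)$ presupposes $n \geq 2$, which we assume.\footnote{For $n=1$, if $(ii)$ is regarded as empty, the proof still applies. Theorem~\ref{thm:GKP} is then the classical fact that a semistable bundle on a curve is projectively flat.}

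\medskip
\emph{Strategy of the proof:}

As in \cite{GKP22} and \cite{Dai25}, we read $(ii)$ as the Bogomolov--Gieseker equality for the canonical extension. A general theorem on sheaves (Theorem~\ref{thm:GKP}) then makes this extension projectively flat on the smooth locus of a ramified cover of $X$. This is the one deep result we use, and the two proofs separate after it.

In \cite{Dai25}, one shows next that the pair is an orbifold, by maximally quasi-\'etale covers and the Zariski--Lipman theorem for klt spaces. Its universal cover is finite by Braun's theorem \cite{Bra21}. A flat connection is brought down to the orbifold through the functoriality of the non-abelian Hodge correspondence. The orbifold Riemann--Hilbert correspondence and a developability criterion show that the universal cover is smooth, and the Kobayashi--Ochiai theorem identifies it with $\PP^n$.

We replace all these steps with one vanishing statement. Discard a subset of codimension two of $X$, and let $M$ be the orbifold canonical bundle minus its zero section. This is an ordinary manifold, even over $\Delta$, and its homogeneous functions form the anticanonical ring $R$. Semistability implies that, as on $\C^{n+1} \setminus \{0\}$, a homogeneous tensor of negative degree on $M$ is zero. We use this twice.
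\begin{itemize}
\item Averaging over the Galois group of the cover gives a connection $\nabla$ on $\cT_M$. An average of flat connections need not be flat, but the torsion and curvature of $\nabla$ have negative degree. So $M$ has flat coordinates $z_0, \ldots, z_n$, with some monodromy group $\Gamma$.
\item High covariant derivatives of a homogeneous function have negative degree. So the function is a polynomial in $z$, and $R = \C[z_0,\ldots,z_n]^\Gamma$.
\end{itemize}
Since $R$ has transcendence degree $n+1$, the group $\Gamma$ is finite, and $X = \Proj R$ is a quotient of $\PP^n$. The connection never has to be extended across the discarded subset.

Several ingredients are classical. The space $M$ is a Seifert bundle \cite{Kol04}. The relation between its tangent bundle and the canonical extension goes back to Atiyah \cite{Ati57} and Wahl, and was adapted to pairs by Li \cite[Sect.~2.3]{Li21}. The connection is that of Thomas's cone in projective differential geometry, where polynomial solutions of natural equations are a familiar theme \cite{CGH12}. Affine structures with a radial vector field are used to uniformize arrangements in \cite{CHL05}. Flatness is deduced from the vanishing of holomorphic tensors in \cite{KO80} and \cite{Bis98}. What we add is the computation of the anticanonical ring from semistability, which yields the finiteness of the group and the uniformization together.

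\medskip
\emph{Organisation of the paper:}

Section~\ref{sec:orb} constructs $M$ and proves a uniformization criterion. Section~\ref{sec:klt} relates the hypotheses of this criterion to the adapted canonical extension. The theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:ex} gives two examples. No result of \cite{Dai25} is used.

\section{Orbifolds}\label{sec:orb}

Throughout, $(X,\Delta)$ is a log Fano pair of dimension $n$, and we set
$$
r := n+1, \qquad A := -(K_X+\Delta), \qquad R_k := H^0(X, \lfloor kA \rfloor), \qquad R := \bigoplus_{k \geq 0} R_k .
$$
As $A$ is ample, $X = \Proj R$ and the domain $R$ has transcendence degree $r$. For a prime divisor $D$ on $X$, we put $m_D = m_i$ if $D = \Delta_i$, and $m_D = 1$ otherwise. A \emph{chart} of the pair is a finite Galois map from a complex manifold onto an open subset of $X$, with ramification index $m_D$ over each $D$. A Zariski open subset is \emph{big} if its complement has codimension at least two.

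\subsection{The cone of a pair}

Let $X^\circ \subseteq X$ be any big open subset on which $X$ and the support $|\Delta|$ are smooth. It is covered by charts $V \to X^\circ$ of the form
$$
(v_1, \ldots, v_n) \longmapsto (x_1, \ldots, x_n) = (v_1^m, v_2, \ldots, v_n),
$$
where $m = m_i$ near $\Delta_i$ and $m=1$ elsewhere. Two charts differ locally by a biholomorphism, unique up to the group $\mu_m$ of $m$-th roots of unity.

Let $K_V^\times$ be the canonical bundle of $V$ minus its zero section, and write $(v,t)$ for its point $t \, \dd v_1 \wedge \cdots \wedge \dd v_n$. An element $\zeta \in \mu_m$ multiplies $v_1$ by $\zeta$ and $t$ by $\zeta^{-1}$. Since $t \neq 0$, this action is free. The quotients $K_V^\times / \mu_m$ therefore glue to a connected complex manifold of dimension $r$,
$$
p \colon M \longrightarrow X^\circ,
$$
with local coordinates $(v,t)$. We call it the \emph{cone} over $X^\circ$. These coordinates show that for every prime divisor $D$ on $X$,
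\begin{equation}\label{eq:mult}
p^* D = m_D \cdot (\text{a nonzero reduced divisor}).
\end{equation}

The group $\C^*$ acts on $M$ by scaling $t$. The action is generated by the nowhere vanishing vector field $\xi = t \, \partial/\partial t$. A tensor $\tau$ on $M$ has \emph{weight} $k \in \Z$ if $\lambda^* \tau = \lambda^k \tau$ for all $\lambda \in \C^*$. For example, the differential of the tautological $n$-form,
$$
\omega = \dd t \wedge \dd v_1 \wedge \cdots \wedge \dd v_n,
$$
is a nowhere vanishing $r$-form of weight $1$ on $M$.

\begin{lemm}\label{lem:ring}
For $k \geq 0$, the space of holomorphic functions of weight $k$ on $M$ is $R_k$. If $kA$ is Cartier, a local generator of $\cO_X(kA)$ defines a function without zeros.
\end{lemm}

\begin{proof}
Away from $|\Delta|$, a function of weight $k$ is a section $b(x) (\dd x_1 \wedge \cdots \wedge \dd x_n)^{-k}$ of $-kK_X$. In the coordinates $(v,t)$ it reads
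$$
b(v_1^m, v_2, \ldots, v_n) \, (m v_1^{m-1})^{-k} \, t^k.
$$
This is holomorphic across $v_1 = 0$ exactly when $b$ vanishes to order at least $k(1-1/m)$ along $x_1=0$, that is, when we have a section of $\lfloor kA \rfloor$. The formula also gives the second claim. Finally, holomorphic sections of a reflexive sheaf on a big open subset of a normal projective variety extend to the whole variety, and are algebraic by GAGA.
\end{proof}

\subsection{Flatness and invariant polynomials}

\begin{prop}[Uniformization criterion]\label{prop:crit}
Assume that the cone $M$ has the following two properties.
\begin{itemize}
\item[(Van)] If $b - a > rk$, every holomorphic section of weight $k$ of $\cT_M^{\otimes a} \otimes (\Omega^1_M)^{\otimes b}$ is zero.
\item[(Con)] There is a $\C^*$-invariant holomorphic connection $\nabla$ on $\cT_M$ such that $\nabla_\xi s - [\xi, s] = s/r$ for every local vector field $s$.
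\end{itemize}
Then $(X,\Delta) \simeq (\PP^n/G, \Delta_G)$ for a finite group $G \subseteq \PGL(r,\C)$.
\end{prop}

\begin{proof}
\textbf{Step 1: linear coordinates.}
The torsion and the curvature of $\nabla$ are tensors of weight $0$, with $(a,b) = (1,2)$ and $(1,3)$ respectively. They vanish by (Van). So $M$ has local coordinates $z_0, \ldots, z_n$ in which $\nabla$ is the standard connection. As there is no torsion, (Con) becomes $\nabla_s \xi = s/r$. After a translation of the coordinates, this gives
\begin{equation}\label{eq:euler}
\xi = \frac{1}{r} \sum_{i=0}^n z_i \frac{\partial}{\partial z_i}.
\end{equation}
Two such coordinate systems differ by an affine map preserving the field \eqref{eq:euler}, hence by a linear map. Let $u \colon \widetilde{M} \to M$ be the universal cover. Analytic continuation yields a local biholomorphism
$$
z \colon \widetilde{M} \longrightarrow \C^r,
$$
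equivariant for a representation $\pi_1(M) \to \GL(r,\C)$. Let $\Gamma$ be the image of this representation. The map $z$ omits the origin, because $\xi$ has no zero.

\medskip
\noindent
\textbf{Step 2: the anticanonical ring.}
Let $\sigma \in R_k$, viewed as a function on $M$. Since $\nabla$ is invariant, the iterated derivative $\nabla^{rk+1} \sigma$ is a section of weight $k$ of $(\Omega^1_M)^{\otimes (rk+1)}$. It vanishes by (Van). Thus $\sigma$ is locally a polynomial in the coordinates $z_i$. By the identity theorem, there is a unique polynomial $P_\sigma$ such that
\begin{equation}\label{eq:poly}
\sigma \circ u = P_\sigma \circ z \qquad \text{on } \widetilde{M}.
\end{equation}
It is $\Gamma$-invariant, because $\sigma \circ u$ is $\pi_1(M)$-invariant. It is homogeneous of degree $rk$, by \eqref{eq:euler} and the equation $\xi \sigma = k \sigma$.

Conversely, let $P \neq 0$ be a $\Gamma$-invariant homogeneous polynomial of degree $d$. Then $P \circ z$ descends to a nonzero function $\sigma$ on $M$ with $\xi \sigma = (d/r) \sigma$. The flow of $\xi$ at time $2\pi \sqrt{-1}$ is the identity, so $d/r$ is an integer, and $\sigma \in R_{d/r}$ by Lemma~\ref{lem:ring}. Hence $\sigma \mapsto P_\sigma$ is an isomorphism of algebras
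\begin{equation}\label{eq:inv}
R \simeq \C[z_0, \ldots, z_n]^\Gamma,
\end{equation}
which multiplies degrees by $r$.

\medskip
\noindent
\textbf{Step 3: the group and the boundary.}
Since $R$ has transcendence degree $r$, each $z_i$ is a root of a nonzero polynomial with coefficients in $\C[z_0,\ldots,z_n]^\Gamma$. So each $z_i$ has a finite $\Gamma$-orbit, and $\Gamma$ is finite. Let $G$ be its image in $\PGL(r,\C)$. Taking $\Proj$ in \eqref{eq:inv} gives $X \simeq \PP^n/G$.

Let $\pi \colon \PP^n \to X$ be the quotient map. Embed $X$ by a basis $(\sigma_j)$ of $R_\ell$, with $\ell A$ very ample. Then $p = [\sigma_j]$ and $\pi = [P_{\sigma_j}]$, so \eqref{eq:poly} gives
$$
p \circ u = \pi \circ [z],
$$
where $[z] \colon \widetilde{M} \to \PP^n$ is a submersion. Pull back a prime divisor $D$ by both sides. On the left we get $m_D$ times a nonzero reduced divisor, by \eqref{eq:mult}. On the right we get $e_D$ times a reduced divisor, where $e_D$ is the ramification index of $\pi$. Thus $m_D = e_D$ for all $D$, and $\Delta = \Delta_G$.
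\end{proof}

\section{Klt pairs}\label{sec:klt}

We use two standard facts on slope semistability of reflexive sheaves over polarized normal complex projective varieties. We write $g^{[*]}\cF$ for $(g^*\cF)^{\vee\vee}$.
\begin{itemize}
\item[(S1)] Duals and reflexive tensor products of semistable sheaves are semistable \cite[Thm.~3.1.4]{HL10}.
\item[(S2)] If $g$ is finite and surjective, then $\cF$ is $H$-semistable if and only if $g^{[*]} \cF$ is $g^*H$-semistable \cite[Lemma~3.2.2]{HL10}.
\end{itemize}
Lemmas~\ref{lem:indep} and~\ref{lem:chern} below serve to transport $(i)$ and $(ii)$ to a convenient cover. They have counterparts in \cite[Sect.~3.2]{Dai25}, and we prove them along the same lines.

\subsection{Adapted canonical extension}\label{sec:ext}

A finite Galois morphism $f \colon Y \to X$ from a normal variety is \emph{strictly $\Delta$-adapted} if its ramification index over each $\Delta_i$ is $m_i$. It may also ramify over other divisors. Given $f$, we take the big open subset $X^\circ$ so small that $Y^\circ := f^{-1}(X^\circ)$ is smooth and $f$ has the local form $(y_1, \ldots, y_n) \mapsto (y_1^e, y_2, \ldots, y_n)$ on it. Then $f|_{Y^\circ}$ has local lifts $\widetilde{f}$ to the charts $V$. Near $f^{-1}(|\Delta|)$ they are local biholomorphisms, and elsewhere $\widetilde{f} = f$.

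\begin{defi}[{\cite[Sect.~3.1]{Dai25}}]
The sheaf of \emph{adapted differentials} $\Omega_f$ is the reflexive subsheaf of $(\Omega^1_Y)^{\vee\vee}$ which equals $\widetilde{f}^* \Omega^1_V$ locally on $Y^\circ$. Its dual is denoted by $\cT_f$. Choose $\ell > 0$ such that $\ell A$ is Cartier, with transition functions $h_{\alpha\beta}$. The cocycle $\frac{1}{\ell} f^* \dd \log h_{\alpha\beta}$ defines a locally split extension of $\cO_Y$ by $\Omega_f$. Its dual
\begin{equation}\label{eq:ext}
0 \longrightarrow \cO_Y \longrightarrow \cE_f \longrightarrow \cT_f \longrightarrow 0
\end{equation}
is the \emph{adapted canonical extension} $\cE_f = \cE_{X,\Delta,f}$.
\end{defi}

The sheaf $\cE_f$ is reflexive of rank $r$, and its determinant is $\cO_Y(f^*A)$.

\begin{lemm}\label{lem:indep}
If $(i)$ holds, then $\cE_f$ is $f^*A$-semistable for every strictly $\Delta$-adapted $f$.
\end{lemm}

\begin{proof}
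Two strictly adapted morphisms are dominated by a third one. Indeed, the normalization of $X$ in the compositum of the two function fields is Galois, with ramification index $m_i$ over $\Delta_i$ by Abhyankar's lemma. Now if $f$ and $f \circ g$ are both strictly adapted, then $g^* \Omega_f = \Omega_{f \circ g}$ on a big open subset, and the cocycles correspond. Hence $\cE_{f \circ g} \simeq g^{[*]} \cE_f$, and we conclude by (S2).
\end{proof}

\subsection{Descent to the cone}

Let $\nu \colon N \to Y^\circ$ be the line bundle $f^*K_{X^\circ} \otimes \cO(f^*\Delta)$ minus its zero section. Locally this line bundle is $\widetilde{f}^* K_V$, so there is a natural $\C^*$-equivariant map
$$
q \colon N \longrightarrow M, \qquad (y,t) \longmapsto (\widetilde{f}(y), t).
$$
The group $\Gal(f)$ acts on $N$, commuting with $\C^*$, and $q$ is the quotient map.

\begin{lemm}\label{lem:tangent}
There is a $\C^*$-equivariant isomorphism $q^* \cT_M \simeq \nu^* \cE_f$.
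\end{lemm}

\begin{proof}
The $\C^*$-invariant sections of $q^* \Omega^1_M$ form a vector bundle $\mathcal{W}$ on $Y^\circ$, with local frame $\dd v_1, \ldots, \dd v_n, \dd t/t$, and $q^* \Omega^1_M = \nu^* \mathcal{W}$. Contraction with $\xi$ makes $\mathcal{W}$ an extension of $\cO_{Y^\circ}$ by $\Omega_f$. By Lemma~\ref{lem:ring}, local generators $\sigma_\alpha$ of $\cO_X(\ell A)$ are functions of weight $\ell$ without zeros. So the forms $\frac{1}{\ell} \dd \log \sigma_\alpha$ are invariant, take the value $1$ on $\xi$, and split the extension locally. Their differences form the cocycle $\frac{1}{\ell} f^* \dd \log h_{\alpha\beta}$. Hence $\mathcal{W} \simeq \cE_f^\vee|_{Y^\circ}$.
\end{proof}

A vector bundle is \emph{projectively flat} if its projectivization is induced by a projective representation of the fundamental group. It then has local frames whose transition matrices are locally the product of a holomorphic function and a constant matrix.

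\begin{prop}\label{prop:descent}
Let $f$ be strictly $\Delta$-adapted, and let $M$ be the cone over $X^\circ$.\\
\underline{A.} If $\cE_f$ is $f^*A$-semistable, then (Van) holds.\\
\underline{B.} If $\cE_f|_{Y^\circ}$ is projectively flat, then (Con) holds.
\end{prop}

\begin{proof}
A. Let $\tau$ be a tensor as in (Van). Functions of weight $k$ on $N$ are sections of $kf^*A$. So, by Lemma~\ref{lem:tangent}, $q^* \tau$ is a section over $Y^\circ$ of
$$
\left( \cE_f^{\otimes a} \otimes (\cE_f^\vee)^{\otimes b} \otimes \cO_Y(k f^*A) \right)^{\vee\vee}.
$$
It extends to an algebraic section over $Y$. By (S1) this sheaf is semistable, of slope
$$
\frac{a - b + rk}{r} \, (f^*A)^n < 0.
$$
It therefore has no nonzero section, and $\tau = 0$.

B. Take local frames $(e_0, \ldots, e_n)$ of $\cE_f|_{Y^\circ}$ as above, and view them as $\C^*$-invariant frames of $q^* \cT_M$. The function $w := \omega(e_0, \ldots, e_n)$ has weight $1$ and no zero. The frames $(w^{-1/r} e_i)_i$, defined locally on $N$, have volume $1$. A transition matrix $gC$ between two of them, with $g$ a function and $C$ constant, satisfies $g^r \det C = 1$, so it is locally constant. Declaring these frames parallel thus defines a connection $\nabla'$ on $q^* \cT_M$, namely
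$$
\nabla' e_i = \frac{1}{r} \, \frac{\dd w}{w} \otimes e_i.
$$
This formula shows that $\nabla'$ is $\C^*$-invariant, and that $\nabla'_{t \partial/\partial t} \, s = s/r$ for every $\C^*$-invariant section $s$. The average $\nabla''$ of $\nabla'$ under the natural action of $\Gal(f)$ on $q^* \cT_M$ is a connection with the same two properties.

In a frame pulled back from $M$, the matrix of $\nabla''$ consists of $\Gal(f)$-invariant holomorphic $1$-forms. Such forms are pullbacks of holomorphic forms on $M$. Indeed, $q$ is locally $(y_1, y', t) \mapsto (y_1^e, y', t)$ for some $e \geq 1$, and a $\mu_e$-invariant $1$-form is a combination of $\dd(y_1^e)$, $\dd y'$, $\dd t$ with coefficients holomorphic in $(y_1^e, y', t)$. So $\nabla''$ is the pullback of a $\C^*$-invariant holomorphic connection $\nabla$ on $\cT_M$. The identity in (Con) is $\cO_M$-linear in $s$, and it holds on the frame $\partial/\partial v_1, \ldots, \partial/\partial v_n, \xi$, whose members are invariant.
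\end{proof}

\subsection{Orbifold Chern classes}

A projective klt pair with standard coefficients is covered by charts outside a Zariski closed subset of codimension at least three \cite[Lemma~14]{CGG24}. Let $\cF$ be an orbifold vector bundle defined outside such a subset, and let $H$ be ample. The numbers $\widehat{c}_2(\cF) \cdot H^{n-2}$ and $\widehat{c}_1(\cF)^2 \cdot H^{n-2}$ are obtained by integrating the Chern forms of an orbifold Hermitian metric against a compactly supported orbifold form representing $H^{n-2}$. This agrees with Mumford's definition, see \cite[Sect.~3]{CGG24}. Condition $(ii)$ refers to the orbifold tangent bundle. The Chern numbers of a reflexive sheaf on a klt variety are those of its reflexive pullback to the charts.

\begin{lemm}\label{lem:chern}
Let $f \colon Y \to X$ be strictly $\Delta$-adapted, with $Y$ klt. Then $(ii)$ is equivalent to
\begin{equation}\label{eq:BG}
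\left( 2r \, \widehat{c}_2(\cE_f) - (r-1) \, \widehat{c}_1(\cE_f)^2 \right) \cdot (f^*A)^{n-2} = 0.
\end{equation}
\end{lemm}

\begin{proof}
Remove a closed subset of codimension at least three from $X$, and its preimage from $Y$, so that both $(X,\Delta)$ and $(Y,0)$ are covered by charts. Let $\psi \colon W \to Y$ be a chart, with $W$ a ball so small that $f \psi(W)$ lies in the image of a chart $V \to X$. As $f \psi$ has ramification index $m_i$ over $\Delta_i$, the normalization of $W \times_X V$ is \'etale over $W$ in codimension one. By purity it is \'etale, so it has a section. Thus $f \psi$ lifts to a holomorphic map $\varphi \colon W \to V$, unique up to the Galois group of the chart $V$.

The subsheaves $\psi^{[*]} \Omega_f$ and $\varphi^* \Omega^1_V$ of $\Omega^1_W$ are reflexive and agree over $Y^\circ$, so they are equal. Hence the orbifold bundle defined by $\cT_f$ is the pullback of the orbifold tangent bundle of $(X,\Delta)$. The sequence \eqref{eq:ext} splits locally, so it stays exact on the charts, and $\cE_f$ has the same Chern classes as $\cT_f$. Now pull back a metric on the tangent bundle and a form representing $A^{n-2}$. By change of variables, the left side of \eqref{eq:BG} is $\deg f$ times the left side of $(ii)$.
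\end{proof}

The equality case of the Bogomolov--Gieseker inequality is described by the following result of Greb, Kebekus and Peternell, which builds on work of Lu and Taji.

\begin{theo}[{\cite[Prop.~1.6]{GKP22}}]\label{thm:GKP}
Let $Y$ be a projective klt variety of dimension $n$, let $H$ be an ample Cartier divisor, and let $\cF$ be an $H$-semistable reflexive sheaf of rank $\rho$ with
$$
\left( 2\rho \, \widehat{c}_2(\cF) - (\rho-1) \, \widehat{c}_1(\cF)^2 \right) \cdot H^{n-2} = 0.
$$
Then $\cF$ is locally free and projectively flat on the smooth locus of $Y$.
\end{theo}

\section{Proof of the main Theorem}\label{sec:proof}

\subsection{Quotients satisfy \texorpdfstring{$(i)$ and $(ii)$}{(i) and (ii)}}

Let $(X,\Delta) = (\PP^n/G, \Delta_G)$. The quotient map $\pi$ is strictly $\Delta$-adapted and ramifies over no other divisor. So $\pi^* A = -K_{\PP^n}$ and $\Omega_\pi = \Omega^1_{\PP^n}$. The extension class of $\cE_\pi$ is a nonzero multiple of $c_1(\PP^n)$ in the line $H^1(\PP^n, \Omega^1_{\PP^n})$. By the Euler sequence, $\cE_\pi \simeq \cO_{\PP^n}(1)^{\oplus r}$. This bundle is semistable, which gives $(i)$. It satisfies \eqref{eq:BG} because $2r \binom{r}{2} = (r-1) r^2$, which gives $(ii)$ by Lemma~\ref{lem:chern}.

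\subsection{Pairs satisfying \texorpdfstring{$(i)$ and $(ii)$}{(i) and (ii)} are quotients}

Every projective klt pair with standard coefficients has a strictly adapted morphism $f \colon Y \to X$ with $Y$ klt. It is a cyclic cover branched along $\Delta$ and a general very ample divisor \cite[Prop.~13]{CGG24}. Fix such an $f$, and choose $X^\circ$ as in \S\ref{sec:ext}.

By Lemma~\ref{lem:indep}, the sheaf $\cE_f$ is $f^*A$-semistable, and by Lemma~\ref{lem:chern} it satisfies \eqref{eq:BG}. Theorem~\ref{thm:GKP}, applied with a multiple of $f^*A$, shows that $\cE_f|_{Y^\circ}$ is projectively flat. Proposition~\ref{prop:descent} now gives (Van) and (Con), and Proposition~\ref{prop:crit} gives $(X,\Delta) \simeq (\PP^n/G, \Delta_G)$. \qed

\begin{rema}
The polarization in $(i)$ and $(ii)$ may be replaced by any ample class $H$ on $X$. The only change is in the slope computed in Proposition~\ref{prop:descent}, where $(f^*A)^n$ becomes the positive number $f^*A \cdot (f^*H)^{n-1}$.
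\end{rema}

\section{Examples}\label{sec:ex}

\begin{exem}
For $(\PP^n, 0)$, the cone is $(\C^r \setminus \{0\})/\mu_r$ with its standard connection, and $\Gamma = \mu_r$. The coefficients of a tensor of type $(a,b)$ and weight $k$ are homogeneous polynomials of degree $rk + a - b$. Condition (Van) says that they vanish when this degree is negative.
\end{exem}

\begin{exem}
Let $X = \PP^n$ and $\Delta = (1-1/m) \sum_{i=0}^n H_i$, where $H_i = (x_i=0)$. With $K_X = -\sum H_i$, we have $A = \frac{1}{m} \sum H_i$. A basis of $R_k$ is given by the Laurent monomials $\prod x_i^{a_i}$ with $\sum a_i = 0$ and $m a_i + k \geq 0$ for all $i$. The isomorphism \eqref{eq:inv} takes the form
$$
\prod x_i^{a_i} \in R_k \longmapsto \prod z_i^{m a_i + k}.
$$
Here $\Gamma$ consists of the diagonal matrices of determinant one whose $m$-th power is scalar. Its image in $\PGL(r,\C)$ is $G \simeq (\mu_m)^n$, and the quotient map is $[z_i] \mapsto [z_i^m]$.
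\end{exem}

\end{document}
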